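\documentclass[reqno,11pt]{amsart}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\L{\mathcal{L}}
\def\H{\mathcal{H}}
\def\N{\mathcal{N}}
\def\B{\mathcal{B}}
\def\G{\mathcal{G}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\Z{\mathcal{Z}}
\def\sS{\mathsf{S}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Exact decay of the Knudsen layer]{Knudsen layer equation with Maxwell reflection: exact decay rate, admissible weights and expansion in spatial modes}
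\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the hard sphere Knudsen layer equation with Maxwell reflection, which He, Jiang and Wu solved in weighted $L^\infty_{x,v}$ with a small exponential rate. We find all weights $e^{\sigma x}\la v\ra^\beta e^{\vartheta|v|^2}$, $\sigma>0$, for which the $L^\infty_{x,v}$ estimate holds. Our estimate has no loss in the rate and is uniform in the accommodation coefficient $\alpha\in(0,1]$. The critical rate is the first positive eigenvalue $\sigma_1$ of $\L\phi=\sigma v_3\phi$. We prove that this problem has infinitely many eigenvalues below the free flight rate $2\pi$, and that $2\pi-\sigma_j\sim C_*/j$ with an explicit formula for $C_*$. Linear and nonlinear layers are expanded in the corresponding modes up to any rate below $2\pi$.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Problem setting}
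We consider a steady hard sphere gas in the half-space $x>0$. In the absence of sources, its density $F(x,v)$, $v\in\R^3$, solves $v_3\partial_xF=Q(F,F)$, where
\[
Q(F,G)=\iint_{\R^3\times\mathbb S^2}|(v-v_*)\cdot\omega|\,\big(F(v_*')G(v')-F(v_*)G(v)\big)\,dv_*\,d\omega
\]
and $v',v_*'$ are the post-collisional velocities. Let $m=(2\pi)^{-3/2}e^{-|v|^2/2}$. The substitution $F=m+\sqrt m f$ gives $v_3\partial_xf+\L f=\Gamma(f,f)$, with $\Gamma(f,h)=m^{-1/2}Q(\sqrt mf,\sqrt mh)$.

We recall the classical properties of $\L$ (see \cite{Grad,CIP}). One has $\L=\nu-K$ and $K=K_2-K_1$, where $\nu(v)=2\pi\int|v-u|m(u)\,du\cong\la v\ra$ and $K_1,K_2$ have the kernels
\begin{equation}\label{kernels}
\begin{aligned}
k_1(v,u)&=2\pi|v-u|\sqrt{m(v)m(u)},\\
k_2(v,u)&=\frac{4}{\sqrt{2\pi}\,|v-u|}\exp\Big(-\frac{|v-u|^2}{8}-\frac{(|v|^2-|u|^2)^2}{8|v-u|^2}\Big).
\end{aligned}
\end{equation}
The operator $K$ is compact on $L^2$, and
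\begin{equation}\label{grad}
\int(k_1+k_2)(v,u)\la u\ra^\ell\,du\le C_\ell\la v\ra^{\ell-1}\qquad(\ell\in\R).
\end{equation}
The null space $\N$ of $\L$ is spanned by $\chi_0=\sqrt m$, $\chi_i=v_i\sqrt m$ $(i=1,2,3)$ and $\chi_4=\frac{|v|^2-3}2\sqrt m$. If $\mathbf P$ is the $L^2$ projection onto $\N$, then
\begin{equation}\label{coer}
\la\L h,h\ra\ge c_0\|h-\mathbf Ph\|_\nu^2\qquad\text{for }h\in\H:=L^2(\nu\,dv).
\end{equation}
The mean of $|v-u|$ over the sphere $|u|=s\le|v|$ is $|v|+s^2/(3|v|)$. Together with Jensen's inequality this gives
\begin{equation}\label{nu}
\nu(v)>2\pi|v|,\qquad \lim_{|v|\to\infty}|v|\big(\nu(v)-2\pi|v|\big)=2\pi .
\end{equation}
Thus $2\pi=\inf\nu/|v_3|$ is the slowest rate at which freely flying particles are attenuated.

Put $\psi_1=\chi_1$, $\psi_2=\chi_2$ and $\psi_3=\frac{|v|^2-5}2\sqrt m$. Then $v_3\psi_i\perp\N$, and we define $\hat\psi_i\in\H\cap\N^\perp$ by $\L\hat\psi_i=v_3\psi_i$. With $[h,k]=\int v_3hk\,dv$, we set
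\[
\G=\N\oplus\operatorname{span}\{\hat\psi_1,\hat\psi_2,\hat\psi_3\},\qquad \H_0=\{h\in\H:[h,\psi]=0\text{ for all }\psi\in\G\}.
\]

Let $Rv=(v_1,v_2,-v_3)$. For a function $h(v)$ and $v_3>0$ we write $h_+(v)=h(v)$ and $h_-(v)=h(Rv)$. The Maxwell boundary operator with accommodation coefficient $\alpha$ is
\[
\B_\alpha h=h_+-(1-\alpha)h_--\alpha Ph_-,\qquad P\varphi=\sqrt{2\pi m}\int_{u_3>0}u_3\sqrt{m(u)}\,\varphi(u)\,du .
\]
Following He-Jiang-Wu \cite{HJW}, we write the linear Knudsen layer problem as
\begin{equation}\label{KL}
\begin{cases}
v_3\partial_xf+\L f=g,\qquad x>0,\\
\B_\alpha f(0)=-\B_\alpha q^\infty+r,\\
\lim_{x\to\infty}f(x,v)=0 .
\end{cases}
\end{equation}
The unknowns are the layer $f$ and the far-field state
\[
q^\infty=b_1^\infty\chi_1+b_2^\infty\chi_2+b_3^\infty\chi_3+c^\infty\chi_4,\qquad |q^\infty|_\alpha:=|b_3^\infty|+\alpha|(b_1^\infty,b_2^\infty,c^\infty)| .
\]
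There is no density component because $\B_\alpha\chi_0=0$. Solutions are locally absolutely continuous in $x\ge0$, and the limit is taken, for almost every $v$.

\subsection{Main results}
For $\vartheta,\beta\in\R$ let
\[
w(v)=\la v\ra^\beta e^{\vartheta|v|^2},\qquad \|f\|_{\sigma,w}=\|e^{\sigma x}wf\|_{L^\infty_{x,v}} .
\]
Theorem 1.1 of \cite{HJW} solves \eqref{KL} when $0<\alpha<1$, $\beta\ge3$, $0\le\vartheta<\frac18$, $g\perp\N$ and $r$ carries no mass flux. If $g$ decays at a rate $\sigma_0$, which the proof takes small, it bounds $\|f\|_{\sigma,w}$ for $\sigma<\sigma_0$. The constant depends on $\alpha$ and blows up as $\sigma\to\sigma_0$. We determine the exact range of this estimate and describe the solution beyond that range.

\subsubsection{Spatial modes}
The function $e^{-\sigma x}\phi(v)$ solves the homogeneous equation if and only if
\begin{equation}\label{eig}
\L\phi=\sigma v_3\phi .
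\end{equation}
For $\tau\in\R$ we define an operator on $L^2(\R^2)$ by
\[
H_\tau h=\pi(2+|y|^2)h-G_\tau*h,\qquad G_\tau(y)=4e^{-(1+4\tau^2)|y|^2/8},
\]
and denote by $\Tr H_\tau^-$ the sum of the absolute values of its negative eigenvalues.

\begin{theorem}\label{T-modes}
The numbers $\sigma\in(0,2\pi)$ for which \eqref{eig} has a nonzero solution in $\H$ have finite multiplicity. Repeated according to multiplicity, they form an infinite sequence $\sigma_1\le\sigma_2\le\cdots$, and
\begin{gather}
\sigma_1=\min\{\la\L h,h\ra:\ h\in\H_0,\ [h,h]=1\}\in(0,2\pi),\label{rayleigh}\\
\lim_{j\to\infty}j\,(2\pi-\sigma_j)=C_*:=\frac1{4\pi}\int_\R\Tr H_\tau^-\,d\tau\in(0,\infty).\label{weyl}
\end{gather}
The law \eqref{weyl} also holds, with other positive constants, if one counts only the eigenfunctions of the form $h(|v|,v_3)$, or only those of the form $v_1h(|v|,v_3)$.
\end{theorem}

We fix eigenfunctions $\phi_j$ with $[\phi_i,\phi_j]=\delta_{ij}$, which is possible by Lemma \ref{L-S}.

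\subsubsection{Linear problem}
For $p>0$ and a function $Y$ on $\mathbb S^2$ let
\[
T_pY(e)=4\int_{e\cdot\omega>0}(e\cdot\omega)^{p+1}Y(\omega)\,d\omega,\qquad e=(e_1,e_2,e_3)\in\mathbb S^2 .
\]
For $0\le\sigma<2\pi$ let $p(\sigma)$ be the value of $p$ at which the largest eigenvalue of $(2\pi-\sigma e_3)^{-1}T_p$ equals $1$. By Lemma \ref{L-p} it is well defined and nondecreasing in $\sigma$, and
\begin{equation}\label{pbounds}
2\le p(\sigma)\le\frac{8\pi}{2\pi-\sigma}-2 .
\end{equation}

\begin{definition}
The weight $w$ is called $\sigma$-admissible in the following three cases:
\[
|\vartheta|<\tfrac14,\ \beta\in\R;\qquad\quad \vartheta=\tfrac14,\ \beta<-p(\sigma);\qquad\quad \vartheta=-\tfrac14,\ \beta>p(\sigma)+4 .
\]
\end{definition}

In the second case $\sqrt mf$ is compared with $m$ times a power of $\la v\ra$. In the third case $\sqrt mf$ has only a polynomial tail. A $\sigma$-admissible weight is $\sigma'$-admissible for all $\sigma'\in[0,\sigma]$.

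\begin{theorem}\label{T-lin}
Let $0<\alpha\le1$ and $\sigma\in(0,2\pi)\setminus\{\sigma_j\}$. Let $w$ be $\sigma$-admissible and assume that
\begin{equation}\label{M}
M:=\|\nu^{-1}g\|_{\sigma,w}+|wr|_{L^\infty}<\infty .
\end{equation}
Then \eqref{KL} has exactly one solution $(f,q^\infty)$ with $wf$ bounded. For $\sigma_j<\sigma$ the functions $w\phi_j$ are bounded, and there are numbers $a_j$ such that
\begin{equation}\label{main}
\Big\|f-\sum_{\sigma_j<\sigma}a_je^{-\sigma_jx}\phi_j\Big\|_{\sigma,w}+\sum_{\sigma_j<\sigma}|a_j|+|q^\infty|_\alpha\le CM .
\end{equation}
Moreover, with $\mathcal J(\chi)=\int_{v_3>0}v_3r\chi\,dv+\int_0^\infty\la g,\chi\ra\,dx$,
\begin{equation}\label{far}
b_3^\infty=\mathcal J(\chi_0),\qquad \Big|(b_1^\infty,b_2^\infty,2c^\infty)-\frac{\sqrt{2\pi}}\alpha\big(\mathcal J(\psi_1),\mathcal J(\psi_2),\mathcal J(\psi_3)\big)\Big|\le CM .
\end{equation}
The constant $C$ depends on $\sigma,\vartheta,\beta$, but not on $\alpha$.
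\end{theorem}

For $\sigma<\sigma_1$ the sums are empty and $\|f\|_{\sigma,w}\le CM$. The next theorem says that this bound holds for no other weight of this form.

\begin{theorem}\label{T-sharp}
Let $0<\alpha\le1$, $\sigma>0$ and $\vartheta,\beta\in\R$. The inequality
\begin{equation}\label{est}
\|f\|_{\sigma,w}\le C\|\nu^{-1}g\|_{\sigma,w}
\end{equation}
holds, with one constant $C$, for the solutions of \eqref{KL} with $r=0$ and all bounded compactly supported $g$, if and only if $\sigma<\sigma_1$ and $w$ is $\sigma$-admissible.
\end{theorem}

\begin{remark}
The data $g=0$, $r=\B_\alpha\phi_1$ satisfy the hypotheses of \cite{HJW} and give $f=e^{-\sigma_1x}\phi_1$. So no rate above $\sigma_1$ is possible under those hypotheses either. The rate $\sigma_1$ itself is reached as soon as \eqref{M} holds with a $\sigma$-admissible weight for some $\sigma>\sigma_1$.

The choice $g=0$, $r=\B_\alpha(q^\infty+\sum a_j\phi_j)$ realizes any values of $q^\infty$ and $a_j$. Hence the data for which $q^\infty=0$ and $\|f\|_{\sigma,w}<\infty$ form a closed subspace of codimension exactly $4+\#\{j:\sigma_j<\sigma\}$. This number is equivalent to $C_*/(2\pi-\sigma)$ as $\sigma\to2\pi$.
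\end{remark}

\subsubsection{Nonlinear problem}
As in \cite{HJW}, we also consider
\begin{equation}\label{NL}
v_3\partial_xf+\L f=\Gamma(f,f)+g,\qquad \B_\alpha f(0)=-\B_\alpha q^\infty+r,\qquad \lim_{x\to\infty}f=0 .
\end{equation}
Let $\Sigma$ be the set of nonempty finite sums of the $\sigma_j$, repetitions allowed. For $\sigma<2\pi$ the set $\Sigma\cap(0,\sigma]$ is finite.

\begin{theorem}\label{T-nl}
Let $0<\alpha\le1$ and $\sigma\in(0,2\pi)\setminus\Sigma$. Let $w$ be $\sigma$-admissible with $\beta\ge0$, and assume \eqref{M}.
\begin{enumerate}
\item If $\sigma<\sigma_1$, there are $\delta_0,C>0$, independent of $\alpha$, such that for $M\le\delta_0$ problem \eqref{NL} has exactly one solution with $\|f\|_{\sigma,w}\le C\delta_0$. It satisfies $\|f\|_{\sigma,w}+|q^\infty|_\alpha\le CM$.
\item Let $f$ be a solution of \eqref{NL}, of any size, with $\|f\|_{\eps,w}<\infty$ for some $\eps>0$. Then
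\[
\Big\|f-\sum_{\lambda\in\Sigma,\ \lambda<\sigma}e^{-\lambda x}P_\lambda(x,v)\Big\|_{\sigma,w}<\infty,
\]
where each $wP_\lambda$ is a polynomial in $x$ with coefficients in $L^\infty_v$. For $\lambda<2\sigma_1$, $P_\lambda$ is independent of $x$ and $\L P_\lambda=\lambda v_3P_\lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}
The rate $\sigma_1$ is exact here too. Take $w=1$, $g=0$ and $r=\eta\B_\alpha\phi_1$ with $\eta$ small. Apply part (1) with a rate in $(\sigma_1/2,\sigma_1)$, and then Theorem \ref{T-lin} with the source $\Gamma(f,f)$ and a rate slightly above $\sigma_1$. This gives $a_1=\eta+O(\eta^2)$. We do not prove existence for \eqref{NL} with large data, and we do not evaluate $\sigma_1$ numerically.
\end{remark}

\subsection{History and motivation}
For incoming data, Bardos-Caflisch-Nicolaenko \cite{BCN} solved the linear hard sphere problem, and Coron-Golse-Sulem \cite{CGS} classified the well-posed problems at every Mach number. Nonlinear layers were constructed by Ukai-Yang-Yu \cite{UYY}, and invariant manifolds by Liu-Yu \cite{LY} and Pogan-Zumbrun \cite{PZ}.

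For reflecting walls, Golse-Perthame-Sulem \cite{GPS} treated $\alpha=0$, and \cite{CGS} contains the homogeneous equation with $0<\alpha\le1$ in an $L^2_v$ setting. The $L^\infty_{x,v}$ theory is due to Huang-Jiang-Wang \cite{HuJW} for $\alpha=0$, Huang-Wang \cite{HW} for $\alpha=1$, and He-Jiang-Wu \cite{HJW} for $0<\alpha<1$. Jiang-Luo-Wu \cite{JLW} covered all cutoff kernels, with decay $\exp(-cx^{2/(3-\gamma)}-c|v|^2)$ for a small $c$. Abstract $L^2$ theories with general walls were given by Li-Lu-Sun \cite{LLS} and Bernhoff \cite{Ber}. To our knowledge, none of these works decides whether the decay of a hard sphere layer is governed by discrete modes, or finds the full range of weights.

The question of discrete modes is an old one. For the time relaxation problem $\L\phi=\lambda\phi$, Ku\v{s}\v{c}er-Williams \cite{KW} found infinitely many eigenvalues. The spatial problem \eqref{eig} was examined by Williams-Spain \cite{WS} with a truncated scattering kernel. They found no nonzero discrete eigenvalue for velocity perturbations, and a single pair, $\pm0.975\cdot2\pi$ in our units, for temperature perturbations. Theorem \ref{T-modes} shows that the full operator has infinitely many in both classes.

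\subsection{Notations}
We write $\la v\ra=(1+|v|^2)^{1/2}$, $\hat v=v/|v|$, $\la h,k\ra=\int hk\,dv$ and $|h|_*^2=\int|v_3|h^2\,dv$. The relation $A\cong B$ means that $A/B$ lies between two positive constants. The norm of $\H$ is $\|\cdot\|_\nu$, and its dual is $\H'=L^2(\nu^{-1}dv)$. The space $\H_+=L^2(\{v_3>0\};v_3\,dv)$ has scalar product $(\cdot,\cdot)_+$ and norm $|\cdot|_+$. On it, $P$ is the orthogonal projection onto $\chi_0$. We put $Rh=h\circ R$, and the words even and odd refer to $R$. The even part of $\N$ is $\N_e=\operatorname{span}\{\chi_0,\psi_1,\psi_2,\psi_3\}$.

We set $L^\infty_w=\{h:wh\in L^\infty_v\}$ and, with the natural norms,
\begin{gather*}
\X_\sigma=\{f:\|f\|_{\sigma,w}<\infty\},\qquad \Y_\sigma=\{g:e^{\sigma x}g\in L^2(\R_+;\H')\},\\
\Z_\sigma=\{f:e^{\sigma x}f\in L^2(\R_+;\H),\ v_3\partial_xf\in\Y_\sigma\}.
\end{gather*}
For $u\in\Z_0$ and almost every $v$ one has $|v_3|u(x,v)^2\le2\int_x^\infty|u|\,|v_3\partial_xu|$. Therefore
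\begin{equation}\label{trace}
e^{\sigma x}|f(x)|_*\le C\|f\|_{\Z_\sigma}\quad(x\ge0),\qquad \lim_{x\to\infty}e^{\sigma x}|f(x)|_*=0\qquad\text{for }f\in\Z_\sigma .
\end{equation}
For a compact self-adjoint operator $B$, $n(\lambda;B)$ is the number of its eigenvalues above $\lambda>0$. Except in Section \ref{S-sharp}, constants never depend on $\alpha$.

\subsection{Difficulties and Methodologies}
First, we remove the finite-dimensional space $\G$ and reduce \eqref{eig} to a bounded self-adjoint operator. This reduction comes from abstract kinetic theory \cite{Beals,GMP}. The main difficulty is to find eigenvalues below $2\pi$, where no small parameter is available. We look at fast particles that move almost along the $x$-axis. For them $\nu-2\pi v_3$ and $K_2$ are both of size $1/|v|$, and their competition is described by $H_\tau$, which has negative eigenvalues. We count the modes with the Birman-Schwinger principle and the method of traces familiar from Szeg\H{o}'s limit theorem.

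Second, we solve \eqref{KL} in $L^2$. Projecting the boundary condition off $\N_e$ eliminates $q^\infty$ and gives a bound uniform in $\alpha\in[0,1]$.

Third, we pass to $L^\infty$ by splitting $K$ into a small part and a regular part. This is in the spirit of the $L^2$--$L^\infty$ method of Guo \cite{Guo} and the factorization method of Gualdani-Mischler-Mouhot \cite{GMM}; see also \cite{BG} for polynomial tails. To reach the exact exponent $p(\sigma)$, we use a comparison function that depends on the direction of $v$ and is compatible with specular reflection.

\section{The spatial modes}

\subsection{Reduction to a self-adjoint operator}
Define $J:\G\to\G$ by $J\N=0$ and $J\hat\psi_i=\psi_i$. Then
\begin{equation}\label{J}
\L\psi=v_3J\psi\quad(\psi\in\G),\qquad J^2=0 .
\end{equation}
Let $\Xi$ be the identity, or the orthogonal projection onto one of the two symmetry classes in Theorem \ref{T-modes}. Letting $O(2)$ act on $(v_1,v_2)$, we have $\Xi h(v)=\int_{O(2)}h(Ov)\,d\varrho(O)$. Here $\varrho$ is, respectively, the point mass at the identity, the Haar probability measure $dO$, or $2O_{11}\,dO$. The projection $\Xi$ commutes with $v_3$, $\nu$, $K_1$ and $K_2$, and it preserves $\G$ and $\H_0$.

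\begin{lemma}\label{L-S}
\begin{enumerate}
\item $\H=\G\oplus\H_0$, and the sum is orthogonal for both $[\cdot,\cdot]$ and $\la\L\cdot,\cdot\ra$. The second form is an equivalent scalar product on $\H_0$.
\item There is a bounded injective operator $\sS$ on $\H_0$, self-adjoint for this product, with $\L\sS h=v_3h$ and $R\sS=-\sS R$. For $\sigma\ne0$, $\phi\in\H$ solves \eqref{eig} if and only if $\phi\in\H_0$ and $\sS\phi=\phi/\sigma$.
\item Let $0<\sigma<2\pi$ and $V=\nu-\sigma v_3$. The rank $N_\Xi(\sigma)$ of $\Xi\one_{(1/\sigma,\infty)}(\sS)$ is finite, and
\[
\big|N_\Xi(\sigma)-n(1;\Xi V^{-1/2}KV^{-1/2})\big|\le8 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The even part of $\G$ is $\N_e$, and the odd part is spanned by $\chi_3$ and the $\hat\psi_i$. The form $[\cdot,\cdot]$ vanishes on each part and pairs the two through
\[
[\chi_0,\chi_3]=1,\qquad[\chi_0,\hat\psi_i]=[\psi_i,\chi_3]=0,\qquad[\psi_i,\hat\psi_j]=\la\L\hat\psi_i,\hat\psi_j\ra .
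\]
The last matrix is positive definite. So the form is nondegenerate on $\G$, and $\H=\G\oplus\H_0$. Orthogonality for $\la\L\cdot,\cdot\ra$ follows from \eqref{J}. For $h\in\H_0$, the bounded projection onto $\H_0$ along $\G$ sends $h-\mathbf Ph$ to $h$. Hence \eqref{coer} gives $\|h\|_\nu^2\le C\la\L h,h\ra$.

(2) Define $\sS$ by $\la\L\sS h,k\ra=[h,k]$ for $h,k\in\H_0$. Both sides vanish for $k\in\G$, so $\L\sS h=v_3h$. This implies injectivity and $R\sS=-\sS R$. If $\phi$ solves \eqref{eig} and $\psi\in\G$, then $\sigma^2[\phi,\psi]=\sigma[\phi,J\psi]=[\phi,J^2\psi]=0$. Thus $\phi\in\H_0$, and the equivalence follows.

(3) By \eqref{nu}, $V\cong\nu$, so $V^{-1/2}KV^{-1/2}$ is compact. The substitution $h\mapsto V^{1/2}h$ shows that $n(1;\Xi V^{-1/2}KV^{-1/2})$ is the largest dimension of a subspace of $\Xi\H$ on which $\la\L h,h\ra-\sigma[h,h]$ is negative definite. The corresponding dimension for $\Xi\H_0$ is $N_\Xi(\sigma)$. Since $\dim\G=8$, the two differ by at most $8$.
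\end{proof}

By (3), the spectrum of $\sS$ above $1/(2\pi)$ consists of isolated eigenvalues $1/\sigma_j$ of finite multiplicity.

\begin{lemma}\label{L-res}
The inverse $(\L-zv_3)^{-1}:\H'\to\H$ is meromorphic in $0<\operatorname{Re}z<2\pi$. It is uniformly bounded on each line $\operatorname{Re}z=\sigma\notin\{\sigma_j\}$ in this strip.
\end{lemma}

\begin{proof}
The form of $\L-zv_3$ is block diagonal for $\G\oplus\H_0$. On $\G$ it is $[(J-z)\cdot,\cdot]$, and $(J-z)^{-1}=-z^{-1}-z^{-2}J$. On $\H_0$ it is $\la\L(1-z\sS)\cdot,\cdot\ra$. It remains to apply the spectral theorem, noting that $|1-zs|\ge|1-\sigma s|$ for real $s$.
\end{proof}

\subsection{Counting the modes: Proof of Theorem \ref{T-modes}}
Let $\sigma=2\pi-\delta$ with $0<\delta\le1$, and $V_\delta=\nu-\sigma v_3$. We shall prove that
\begin{equation}\label{count}
\lim_{\delta\to0}\delta\,N_\Xi(2\pi-\delta)=\frac1{4\pi}\int_\R\Tr(\Xi H_\tau)^-\,d\tau\in(0,\infty),
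\end{equation}
where $\Xi$ acts on $L^2(\R^2)$ by the same formula as before. Then there are infinitely many eigenvalues in each class, and inverting the counting function gives \eqref{weyl}. Formula \eqref{rayleigh} is Rayleigh's principle for the largest eigenvalue of $\sS$.

\textbf{Step 1. Localization to a cone.}
Let $\mathcal C=\{v:|v|>1,\ v_3>|v|/2\}$ and
\[
B_\delta=\one_{\mathcal C}V_\delta^{-1/2}K_2V_\delta^{-1/2}\one_{\mathcal C}.
\]
By \eqref{nu}, $V_\delta\ge c\la v\ra^{-1}$ everywhere and $V_\delta\ge c\la v\ra$ outside $\mathcal C$, uniformly in $\delta$. So $V_\delta^{-1/2}KV_\delta^{-1/2}-B_\delta$ is a sum of three operators $M_1\mathcal KM_2$. Here $M_1,M_2$ are multipliers bounded uniformly in $\delta$, and $\mathcal K$ is one of
\[
\la v\ra^{1/2}K_1\la v\ra^{1/2},\qquad\la v\ra^{-1/2}K_2\la v\ra^{1/2},\qquad\la v\ra^{1/2}K_2\la v\ra^{-1/2}.
\]
These three operators are compact. The first is Hilbert-Schmidt. The other two have locally square integrable kernels, so by \eqref{grad} and Schur's test they are norm limits of Hilbert-Schmidt operators.

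For each $\eps\in(0,1)$, the difference above is therefore the sum of an operator of norm at most $\eps$ and an operator whose rank is bounded independently of $\delta$. The min-max principle and Lemma \ref{L-S} give
\begin{equation}\label{kyfan}
n(1+\eps;\Xi B_\delta)-C_\eps\le N_\Xi(2\pi-\delta)\le n(1-\eps;\Xi B_\delta)+C_\eps .
\end{equation}

\textbf{Step 2. The limit of the traces.}
On $\mathcal C$ we use the coordinates $z=(E,y)$, where $E=|v|^2/2$ and $y=(v_1,v_2)$. Then $dv=dz/v_3$. So $B_\delta$ is unitarily equivalent to the operator on $L^2(\mathcal C,dz)$ with kernel $U_\delta(v)^{-1/2}k_2(v,u)U_\delta(u)^{-1/2}$, where
\begin{equation}\label{U}
U_\delta=v_3V_\delta=v_3(\nu-2\pi|v|)+\frac{2\pi v_3}{|v|+v_3}|y|^2+\delta v_3^2\ \ge\ c\,(1+|y|^2+\delta E).
\end{equation}
If $v,u$ have coordinates $z,z'$, then by \eqref{kernels}
\[
k_2(v,u)=\kappa(E-E',|v-u|),\qquad\kappa(s,d)=\frac4{\sqrt{2\pi}\,d}\exp\Big(-\frac{d^2}8-\frac{s^2}{2d^2}\Big).
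\]
Since $d^2/16+s^2/(2d^2)\ge|s|/4$ and $|v-u|\ge|y-y'|$, we have
\begin{equation}\label{dom}
k_2(v,u)\le\kappa_0(z-z'),\qquad\kappa_0(E,y)=2|y|^{-1}e^{-|y|^2/16-|E|/4}.
\end{equation}
As $\kappa_0\in L^1(\R^3)$, the norms $\|B_\delta\|$ are bounded uniformly in $\delta$.

Fix an integer $n\ge4$ and $O\in O(2)$. Let $v^i$ be the velocity with coordinates $z_i=(E_i,y_i)$, and consider
\[
I_\delta(O)=\delta\int_{\mathcal C^n}\prod_{i=1}^n\frac{k_2(v^i,v^{i+1})}{U_\delta(v^i)}\,dz_1\cdots dz_n,\qquad z_{n+1}:=(E_1,Oy_1).
\]
We change variables to $t=\delta E_1$ and $s_i=E_i-E_1$ $(2\le i\le n)$, which absorbs the factor $\delta$, and put $s_1=s_{n+1}=0$. Note that
\[
1+|y_1|^2+t\le C\,(1+|y_i|^2+\delta E_i)\la z_i-z_1\ra^2 .
\]
Hence, by \eqref{U} and \eqref{dom}, the integrand is at most
\[
C_n(1+|y_1|^2+t)^{-n}\prod_{i=1}^n\tilde\kappa(s_i-s_{i+1},y_i-y_{i+1}),\qquad\tilde\kappa(z)=\la z\ra^{2n}\kappa_0(z).
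\]
This majorant does not depend on $\delta$. Since $\tilde\kappa\in L^1\cap L^{3/2}$, Young's inequality shows that the convolution power $\tilde\kappa^{*n}$ is bounded. The integral of the majorant is thus at most $C_n\|\tilde\kappa^{*n}\|_\infty\iint_{t>0}(1+|y|^2+t)^{-n}\,dy\,dt<\infty$.

Now fix $t>0$ and the $s_i,y_i$, and let $\delta\to0$. The points $z_i$ eventually lie in $\mathcal C$, and $v_3^i\to\infty$. The differences $(v^i_3)^2-(v_3^{i+1})^2$ stay fixed, so $|v^i-v^{i+1}|\to|y_i-y_{i+1}|$. By \eqref{nu} and \eqref{U},
\[
U_\delta(v^i)\to U^t(y_i),\qquad U^t(y):=\pi(2+|y|^2)+2t .
\]
The function $\kappa(\cdot,|y|)$ is a Gaussian with Fourier transform $\tau\mapsto G_\tau(y)$. Dominated convergence, followed by Fourier inversion in the variables $s_i$, gives
\[
\lim_{\delta\to0}I_\delta(O)=\frac1{2\pi}\int_\R\int_0^\infty\int_{\R^{2n}}\prod_{i=1}^n\frac{G_\tau(y_i-y_{i+1})}{U^t(y_i)}\,dy\,dt\,d\tau .
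\]

For $n=4$ and $O=I$, the finiteness of $I_\delta$ means that $B_\delta^2$ is Hilbert-Schmidt. So $B_\delta^n$ is a product of two Hilbert-Schmidt operators, and $\delta\Tr(\Xi B_\delta^n)=\int I_\delta(O)\,d\varrho(O)$. Let
\[
\mathsf b_{t,\tau}=(U^t)^{-1/2}(G_\tau*)(U^t)^{-1/2},
\]
a Hilbert-Schmidt operator on $L^2(\R^2)$ of norm at most $16$. Our bound on $I_\delta(O)$ is uniform in $O$, so
\begin{equation}\label{moments}
\lim_{\delta\to0}\delta\Tr(\Xi B_\delta^n)=\frac1{2\pi}\int_\R\int_0^\infty\Tr(\Xi\,\mathsf b_{t,\tau}^n)\,dt\,d\tau<\infty\qquad(n\ge4).
\end{equation}

\textbf{Step 3. From traces to eigenvalues.}
Define finite positive measures on $\R$ by
\[
\int\varphi\,d\mu_\delta=\delta\Tr\big(\Xi B_\delta^4\varphi(B_\delta)\big),\qquad\int\varphi\,d\mu=\frac1{2\pi}\iint\Tr\big(\Xi\,\mathsf b_{t,\tau}^4\varphi(\mathsf b_{t,\tau})\big)\,dt\,d\tau .
\]
They are supported in a fixed compact interval, and all moments converge by \eqref{moments}. Hence $\mu_\delta\to\mu$ weakly.

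As in Lemma \ref{L-S}(3), $n(1;\Xi\,\mathsf b_{t,\tau})$ is the number of eigenvalues of $\Xi H_\tau$ below $-2t$. Also, $1$ is an eigenvalue of $\mathsf b_{t,\tau}$ only if $-2t$ is an eigenvalue of $H_\tau$. For each $\tau$ this happens for at most countably many $t$, so $\mu(\{1\})=0$. We multiply \eqref{kyfan} by $\delta$, let $\delta\to0$ and then $\eps\to0$, and obtain
\[
\lim_{\delta\to0}\delta N_\Xi(2\pi-\delta)=\int_{\lambda>1}\frac{d\mu(\lambda)}{\lambda^4}=\frac1{2\pi}\iint n(1;\Xi\,\mathsf b_{t,\tau})\,dt\,d\tau=\frac1{4\pi}\int\Tr(\Xi H_\tau)^-\,d\tau .
\]
The limit is finite because $\mu$ is finite.

\textbf{Step 4. The limit is positive.}
Convolution with $G_0$ has the symbol $32\pi e^{-2|\xi|^2}$. For $h=e^{-|y|^2/8}$, the squared modulus of the Fourier transform is proportional to $e^{-4|\xi|^2}$. The Rayleigh quotients of $H_0$ at $h$ and at $y_1h$ are therefore
\[
\pi\big(2+4-32\cdot\tfrac23\big)=-\tfrac{46}3\pi\qquad\text{and}\qquad\pi\big(2+8-32\cdot\tfrac49\big)=-\tfrac{38}9\pi .
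\]
By continuity, both quotients remain negative for $H_\tau$ with $|\tau|$ small. This proves \eqref{count} for all three choices of $\Xi$.\qed

\section{Existence of the auxiliary systems}

\subsection{Uniform in $\alpha$ estimates in $L^2$}
Let $\mathcal D$ be the closed subspace of those $h\in\Z_0$ that solve $v_3\partial_xh+\L h=0$.

\begin{lemma}\label{L-D}
Let $h\in\mathcal D$. Then $[h(x),\psi]=0$ for all $x\ge0$ and $\psi\in\G$, and
\begin{equation}\label{energy}
\|h\|_{\Z_0}^2\cong[h(0),h(0)] .
\end{equation}
If $a_j=[h(0),\phi_j]$ and $h_n=h-\sum_{j\le n}a_je^{-\sigma_jx}\phi_j$, then $\|h_n\|_{\Z_\sigma}\le C_{n,\sigma}\|h\|_{\Z_0}$ for $n\ge0$ and $0\le\sigma<\sigma_{n+1}$.
\end{lemma}

\begin{proof}
By \eqref{J}, $\frac d{dx}[h,\psi]=-[h,J\psi]$. So $[h,\psi]$ is affine in $x$. It tends to zero by \eqref{trace}, hence it vanishes, and $h(x)\in\H_0$ for almost every $x$. The identity
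\begin{equation}\label{green}
[h(x),h(x)]=2\int_x^\infty\la\L h,h\ra
\end{equation}
and Lemma \ref{L-S}(1) give \eqref{energy}, since the equation controls $v_3\partial_xh$.

Next, $\frac d{dx}[h,\phi_j]=-\sigma_j[h,\phi_j]$. Thus $h_n\in\mathcal D$, and $h_n(x)$ is orthogonal to $\phi_1,\dots,\phi_n$ in $\H_0$. On the orthogonal complement of these vectors $\sS\le1/\sigma_{n+1}$, so
\[
\frac d{dx}[h_n,h_n]=-2\la\L h_n,h_n\ra\le-2\sigma_{n+1}[h_n,h_n].
\]
By \eqref{green}, $\int_x^\infty\|h_n\|_\nu^2\le Ce^{-2\sigma_{n+1}x}\|h\|_{\Z_0}^2$. This implies the last claim.
\end{proof}

Let $\Pi$ be the orthogonal projection of $\H_+$ onto $\N_e$, and let $\Pi^\perp=I-\Pi$.

\begin{lemma}\label{L-wall}
For $\alpha\in[0,1]$, the map $\mathcal A_\alpha h=\Pi^\perp\B_\alpha h(0)$ is an isomorphism from $\mathcal D$ onto $\Pi^\perp\H_+$. Its inverse is bounded uniformly in $\alpha$.
\end{lemma}

\begin{proof}
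Let $\varphi=\mathcal A_\alpha h$ and $h_\pm=h(0)_\pm$. Then $\Pi^\perp h_+=(1-\alpha)\Pi^\perp h_-+\varphi$, while $\Pi h_+=\Pi h_-$ by Lemma \ref{L-D}. Therefore
\[
[h(0),h(0)]=|\Pi^\perp h_+|_+^2-|\Pi^\perp h_-|_+^2\le2|h(0)|_*|\varphi|_++|\varphi|_+^2 .
\]
With \eqref{trace} and \eqref{energy} we get $\|h\|_{\Z_0}\le C|\mathcal A_\alpha h|_+$ for all $\alpha\in[0,1]$. By the method of continuity, it remains to show that $\mathcal A_0$ has dense range.

The functions $\varphi\in\Pi^\perp\H_+$ with $\int_{v_3>0}\nu\varphi^2<\infty$ are dense in $\Pi^\perp\H_+$, as one sees by truncating and applying $\Pi^\perp$. Let $o$ be the odd extension of such a $\varphi$. Then $[o,\psi]=0$ for odd $\psi\in\G$ by parity, and for $\psi\in\N_e$ because $\Pi\varphi=0$. So $o\in\H_0$. Put
\[
h(x)=\gamma_x(\sS)\,o,\qquad\gamma_x(s)=\one_{s>0}\,e^{-x/s}.
\]
By the spectral theorem, $h\in C([0,\infty);\H_0)\cap L^2(\R_+;\H_0)$ and $\sS h'+h=0$ for $x>0$. Applying $\L$ shows that $h\in\mathcal D$. Since $\sS$ is injective and anticommutes with $R$,
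\[
h(0)-Rh(0)=\one_{(0,\infty)}(\sS)o+\one_{(-\infty,0)}(\sS)o=o .
\]
Thus $\mathcal A_0h=\varphi$.
\end{proof}

\begin{proposition}\label{P-L2}
Let $0<\alpha\le1$, $\sigma\in(0,2\pi)\setminus\{\sigma_j\}$, $g\in\Y_\sigma$ and $r\in\H_+$. Then \eqref{KL} has exactly one solution $(f,q^\infty)$ with $f\in\Z_0$. There are unique numbers $a_j$ such that $\tilde f=f-\sum_{\sigma_j<\sigma}a_je^{-\sigma_jx}\phi_j\in\Z_\sigma$, and
\[
\|\tilde f\|_{\Z_\sigma}+\sum_{\sigma_j<\sigma}|a_j|+|q^\infty|_\alpha\le C_\sigma\big(\|g\|_{\Y_\sigma}+|r|_+\big).
\]
\end{proposition}

\begin{proof}
Extend $g$ by zero to $x<0$, and solve $(v_3\partial_x+\L-\sigma v_3)u=e^{\sigma x}g$ on $\R$ by Fourier transform, using Lemma \ref{L-res}. Then $f^0=e^{-\sigma x}u$ solves the first equation of \eqref{KL}, and $\|f^0\|_{\Z_\sigma}\le C\|g\|_{\Y_\sigma}$.

Write $f=f^0+h$ with $h\in\mathcal D$, and $q^\infty=b_3^\infty\chi_3+q'$ with $q'\in\operatorname{span}\{\chi_1,\chi_2,\chi_4\}$. The boundary condition becomes
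\begin{equation}\label{bc}
\B_\alpha h(0)+b_3^\infty\B_\alpha\chi_3+\alpha(I-P)q'=r-\B_\alpha f^0(0).
\end{equation}
We solve it in three stages.
\begin{itemize}
\item For any $k$ one has $(\B_\alpha k,\chi_0)_+=[k,\chi_0]$. This is $0$ for $k=h(0)$ and $1$ for $k=\chi_3$. So the component of \eqref{bc} along $\chi_0$ determines $b_3^\infty$.
\item The component in $\Pi^\perp\H_+$ then determines $h$, by Lemma \ref{L-wall}.
\item The map $I-P$ is a bijection from $\operatorname{span}\{\chi_1,\chi_2,\chi_4\}$ onto $(\Pi-P)\H_+$. So the remaining component determines $\alpha q'$.
\end{itemize}
Each stage is bounded uniformly in $\alpha$. Lemma \ref{L-D} gives the expansion of $h$. The $a_j$ are unique because no nontrivial combination of the modes with $\sigma_j<\sigma$ lies in $\Z_\sigma$.
\end{proof}

\subsection{The collision operator at large velocities}

\begin{lemma}\label{L-p}
The exponent $p(\sigma)$ is well defined and nondecreasing, and \eqref{pbounds} holds. If $p=p(\sigma)$, there is a nonzero $Y\in C(\mathbb S^2)$ with $T_pY=(2\pi-\sigma e_3)Y$. If $p>p(\sigma)$, there are $\theta_0<1$ and a continuous $Y\ge1$ such that
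\[
T_pY\le\theta_0(2\pi-\sigma e_3)Y,\qquad Y(e)\ge Y(Re)\ \text{ for }e_3\ge0 .
\]
\end{lemma}

\begin{proof}
The operator $\mathsf T=(2\pi-\sigma e_3)^{-1}T_p$ is compact and self-adjoint on $L^2((2\pi-\sigma e_3)\,de)$, and it maps this space boundedly into $C(\mathbb S^2)$. Its kernel is nonnegative. So its norm equals its largest eigenvalue
\[
\Lambda(\sigma,p)=\max_{Y\ne0}\frac{\int Y\,T_pY\,de}{\int(2\pi-\sigma e_3)Y^2\,de},
\]
and the maximum is attained at a continuous $Y\ge0$. It follows that $\Lambda$ is continuous and strictly decreasing in $p$. Since $T_p1=8\pi/(p+2)$,
\[
\frac4{p+2}\le\Lambda(\sigma,p)\le\frac{8\pi}{(p+2)(2\pi-\sigma)} .
\]
This gives $p(\sigma)$, the bounds \eqref{pbounds} and the eigenfunction. For fixed $p$, the set of $\sigma\in(-2\pi,2\pi)$ with $\Lambda(\sigma,p)\le1$ is convex and symmetric. Hence $p(\sigma)$ is nondecreasing.

Let $p>p(\sigma)$ and $\Lambda<\theta_0<1$. The series $Y=\sum_{n\ge0}\theta_0^{-n}\mathsf T^n1$ converges uniformly, and $\mathsf TY=\theta_0(Y-1)$. With $\ell(s)=4\max(s,0)^{p+1}$, every function $Z$ satisfies
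\[
T_pZ(e)-T_pZ(Re)=\int_{\omega_3>0}\big(\ell(e\cdot\omega)-\ell(e\cdot R\omega)\big)\big(Z(\omega)-Z(R\omega)\big)\,d\omega .
\]
The first factor is nonnegative when $e_3\ge0$. So $T_p$ preserves the class of $Z\ge0$ with $Z(e)\ge Z(Re)$ for $e_3\ge0$. Multiplication by $(2\pi-\sigma e_3)^{-1}$ preserves this class too. Therefore $Y$ belongs to it.
\end{proof}

\begin{lemma}\label{L-large}
Assume either that $|\vartheta|<\frac14$, and put $T=0$, or that $(\vartheta,\beta)$ is $(\frac14,-p)$ or $(-\frac14,p+4)$ with $p>0$, and put $T=T_p$. Let $Y\in C(\mathbb S^2)$ and $W=Y(\hat v)/w$. Then $K_1W$ and $K_2W$ are locally bounded, and
\[
\frac{w}{|v|}K_1W\to0,\qquad\frac w{|v|}K_2W-TY(\hat v)\to0\qquad\text{as }|v|\to\infty .
\]
\end{lemma}

\begin{proof}
In all cases $\la u\ra\sqrt m/w\in L^1\cap L^\infty$, and $w\sqrt m\to0$ at infinity. This settles $K_1$.

For $K_2$, write $u=v+(t-s)\omega$ with $\omega\in\mathbb S^2$, $s=v\cdot\omega$ and $t\in\R$. This covers $\R^3$ twice, with Jacobian $(t-s)^2$. Moreover $|u|^2-|v|^2=t^2-s^2$, and the exponent in \eqref{kernels} equals $-(s^2+t^2)/4$. In particular,
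\begin{equation}\label{local}
(k_1+k_2)(v,u)\le C_{N_0}\big(|u-v|^{-1}+\la u\ra\big)\sqrt{m(u)}\qquad\text{for }|v|\le N_0,
\end{equation}
which gives local boundedness. We also obtain
\begin{equation}\label{polar}
wK_2W(v)=\frac2{\sqrt{2\pi}}\int_{\mathbb S^2}\int_\R|t-s|\,e^{-(\frac14-\vartheta)s^2-(\frac14+\vartheta)t^2}\frac{\la v\ra^\beta}{\la u\ra^\beta}\,Y(\hat u)\,dt\,d\omega .
\end{equation}
If $|\vartheta|<\frac14$, this is bounded, because $\la v\ra^\beta\la u\ra^{-\beta}\le C\la t-s\ra^{|\beta|}$.

In the other two cases put $v=\rho e$ with $\rho\ge1$. The rotations of $Y$ form a compact subset of $C(\mathbb S^2)$, and the majorants below depend on $Y$ only through $\max|Y|$. So it suffices to let $\rho\to\infty$ with $e$ fixed.

Let $(\vartheta,\beta)=(\frac14,-p)$. After division by $\rho$, the integrand in \eqref{polar} is at most $C\la t\ra^{p+1}e^{-t^2/2}$. Also $u/\rho\to z:=e-(e\cdot\omega)\omega$. The limit is thus $2\int|e\cdot\omega|\,|z|^pY(\hat z)\,d\omega$, whose integrand is even in $\omega$. On the hemisphere $e\cdot\omega>0$, in polar angles about $e$, the map $(\theta,\varphi)\mapsto(\frac\pi2-\theta,\varphi+\pi)$ preserves the measure $(e\cdot\omega)\,d\omega$ and exchanges $z$ with $(e\cdot\omega)\omega$. Hence the limit is $T_pY(e)$.

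Let $(\vartheta,\beta)=(-\frac14,p+4)$. Write $\omega=\frac s\rho e+(1-s^2/\rho^2)^{1/2}n$, with $n$ on the unit circle of $e^\perp$, and put $t=\rho\ell$. Then $d\omega=ds\,dn/\rho$, and
\[
\frac w\rho K_2W=\frac2{\sqrt{2\pi}}\int_{-\rho}^\rho\int_{|n|=1}\int_\R e^{-s^2/2}\Big|\ell-\frac s\rho\Big|\frac{\la v\ra^\beta}{\la u\ra^\beta}Y(\hat u)\,d\ell\,dn\,ds,
\]
where $|u|^2=\rho^2(1+\ell^2)-s^2$. Treating $|s|\le\rho/2$ and $|s|>\rho/2$ separately, we see that the integrand is at most $C\la s\ra^\beta e^{-s^2/2}\la\ell\ra^{1-\beta}$. Since $u/\rho\to e+\ell n$, the limit is $4\int_{e+e^\perp}|z|^{-\beta}Y(\hat z)\,dS(z)$. The substitution $z=\omega/(e\cdot\omega)$, $dS=(e\cdot\omega)^{-3}d\omega$, turns this into $T_pY(e)$.
\end{proof}

\subsection{The auxiliary system in $L^\infty$}
Given $N_0,N>1$, let $K^\flat$ be the operator with kernel
\[
(k_2-k_1)(v,u)\,\one\{|v|\le N_0,\ |u|\le N,\ |u-v|\ge1/N,\ |u_3|\ge1/N\},
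\]
and let $K^\sharp=K-K^\flat$, with kernel $k^\sharp$. The kernel of $K^\flat$ is bounded and vanishes near $u_3=0$. Hence
\begin{equation}\label{flat}
|K^\flat h(v)|\le C\,\one_{|v|\le N_0}\min\big(|h|_*,\ |wh|_{L^\infty}\big).
\end{equation}

\begin{lemma}\label{L-split}
Let $0\le\sigma<2\pi$, and let $w$ be $\sigma$-admissible. There are $\theta<1$ and $W\cong1/w$ with $W_+\ge W_-$ such that, for all large $N_0$ and then all large $N$,
\[
\int|k^\sharp(v,u)|W(u)\,du\le\theta(\nu-\sigma v_3)W(v),\qquad\|K^\sharp\|_{\H\to\H'}\le\frac12\Big(1-\frac\sigma{2\pi}\Big).
\]
\end{lemma}

\begin{proof}
Take $W=Y(\hat v)/w$, where $Y=1$ if $|\vartheta|<\frac14$, and $Y$ is given by the last part of Lemma \ref{L-p} otherwise. By Lemma \ref{L-large} and \eqref{nu}, the first inequality holds with some $\theta<1$ for $|v|>N_0$, once $N_0$ is large. For $|v|\le N_0$, its left side tends to zero uniformly as $N\to\infty$, by \eqref{local}.

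In the same way, \eqref{grad} and \eqref{local} make $\sup_v\int|k^\sharp|\,du$ as small as we wish, while $\sup_u\int|k^\sharp|\,dv\le C$. Schur's test gives the second inequality.
\end{proof}

With this splitting we consider the auxiliary system
\begin{equation}\label{aux}
v_3\partial_xh+\nu h-K^\sharp h=G,\qquad h(0)_+=(1-\alpha)h(0)_-+\varphi .
\end{equation}

\begin{lemma}\label{L-aux}
Let $\alpha\in[0,1]$, and let $\sigma,w,K^\sharp$ be as in Lemma \ref{L-split}. If $G\in\nu\X_\sigma$ and $\varphi\in L^\infty_w$, then \eqref{aux} has a unique solution in $\X_\sigma$, and
\[
\|h\|_{\sigma,w}\le C\big(\|\nu^{-1}G\|_{\sigma,w}+|w\varphi|_{L^\infty}\big).
\]
If $G\in\Y_0$ and $\varphi\in\H_+$, it has a unique solution in $\Z_0$. In both cases the solution is the sum of the same series, so the two solutions agree when both hypotheses hold.
\end{lemma}

\begin{proof}
Without the term $K^\sharp h$, the only solution in either space is $h=\mathcal T(G,\varphi)$, given by
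\[
h(x,v)=\begin{cases}\displaystyle\int_x^\infty e^{-\nu(y-x)/|v_3|}G(y,v)\frac{dy}{|v_3|},&v_3<0,\\[3mm]
\displaystyle e^{-\nu x/v_3}\big((1-\alpha)h(0,Rv)+\varphi(v)\big)+\int_0^xe^{-\nu(x-y)/v_3}G(y,v)\frac{dy}{v_3},&v_3>0 .\end{cases}
\]
So \eqref{aux} is equivalent to $h=\mathcal T(G,\varphi)+\mathcal T(K^\sharp h,0)$.

The operator $\mathcal T$ preserves positivity, and
\[
e^{-\sigma x}W=\mathcal T\big(e^{-\sigma x}(\nu-\sigma v_3)W,\ W_+-(1-\alpha)W_-\big),\qquad W_+-(1-\alpha)W_-\ge0 .
\]
Hence $|G|\le e^{-\sigma x}(\nu-\sigma v_3)W$ implies $|\mathcal T(G,0)|\le e^{-\sigma x}W$. Also $|\mathcal T(0,\varphi)|\le e^{-\sigma x}|\varphi|$, by \eqref{nu}. By Lemma \ref{L-split}, the map $h\mapsto\mathcal T(K^\sharp h,0)$ has norm at most $\theta$ for the norm $\|e^{\sigma x}h/W\|_{L^\infty}$.

The energy identity shows that $\mathcal T$ maps $\Y_0\times\H_+$ into $\Z_0$, and that $\mathcal T(\cdot,0):\Y_0\to L^2(\R_+;\H)$ has norm at most $1$. So the same map has norm at most $\frac12$ on $L^2(\R_+;\H)$. In both spaces the solution is given by the Neumann series.
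\end{proof}

\begin{lemma}\label{L-reg}
Let $0\le\lambda<2\pi$, and let $w$ be $\lambda$-admissible.
\begin{enumerate}
\item If $\phi\in\H$ and $(\L-\lambda v_3)\phi\in\nu L^\infty_w$, then $\phi\in L^\infty_w$.
\item Let $\lambda>0$, $\psi\in\nu L^\infty_w$, and let $n\ge0$ be an integer. There is a polynomial $P(x)$ with coefficients in $L^\infty_w$ such that $(v_3\partial_x+\L)(e^{-\lambda x}P(x))=x^ne^{-\lambda x}\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use Lemma \ref{L-split} with $\sigma=\lambda$, and put $A_z=\nu-zv_3-K^\sharp=\L-zv_3+K^\flat$. For complex $z$ near $\lambda$, the operator $(\nu-\lambda v_3)^{-1}(K^\sharp+(z-\lambda)v_3)$ is a strict contraction on $\H$, and also for the norm $|h/W|_{L^\infty}$. So one Neumann series defines $A_z^{-1}$ holomorphically both from $\H'$ to $\H$ and from $\nu L^\infty_w$ to $L^\infty_w$. Claim (1) follows from \eqref{flat} and the identity $\phi=A_\lambda^{-1}\big((\L-\lambda v_3)\phi+K^\flat\phi\big)$.

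For (2), let $\mathcal R(z)=A_z^{-1}+(\L-zv_3)^{-1}K^\flat A_z^{-1}$, so that $(\L-zv_3)\mathcal R(z)\psi=\psi$. We have
\[
(\L-zv_3)^{-1}K^\flat=A_z^{-1}\big(K^\flat+K^\flat(\L-zv_3)^{-1}K^\flat\big).
\]
By \eqref{flat} and Lemma \ref{L-res}, $\mathcal R(z)\psi$ is therefore meromorphic near $\lambda$ with values in $L^\infty_w$. The residue at $z=\lambda$ of $(-1)^nn!\,(z-\lambda)^{-n-1}e^{-zx}\mathcal R(z)\psi$ is the required function $e^{-\lambda x}P(x)$.
\end{proof}

\section{Proof of the main results}

\subsection{The linear problem: Proof of Theorem \ref{T-lin}}
Since $p(\sigma)\ge2$, admissibility implies $\N\subset L^\infty_w$ and $\la v\ra^3\sqrt m/w\in L^1$. In particular $P$ is bounded on $L^\infty_w$, and $|w\B_\alpha q^\infty|\le C|q^\infty|_\alpha$. By Lemma \ref{L-reg}(1), $\phi_j\in L^\infty_w$ for $\sigma_j<\sigma$.

\textbf{Step 1. Construction.}
Let $f_1$ solve \eqref{aux} with $(G,\varphi)=(g,r)$. Then $\|f_1\|_{\sigma,w}\le CM$. Put $g_2=K^\flat f_1$ and $r_2=\alpha Pf_1(0)_-$. By \eqref{flat},
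\[
\|g_2(x)\|_{\H'}\le CMe^{-\sigma x},\qquad|r_2|_+\le CM .
\]
Choose $0<\sigma^-<\sigma<\sigma^+<2\pi$ such that $[\sigma^-,\sigma^+]$ contains no $\sigma_j$. Proposition \ref{P-L2} with the rate $\sigma^-$ gives a solution $(f_2,q^\infty)$ of \eqref{KL} with data $(g_2,r_2)$. It has the form
\[
f_2=\sum_{\sigma_j<\sigma}a_je^{-\sigma_jx}\phi_j+\tilde f_2,\qquad\sum|a_j|+|q^\infty|_\alpha\le CM .
\]
Then $f=f_1+f_2$ and $q^\infty$ solve \eqref{KL} with data $(g,r)$.

\textbf{Step 2. The remainder decays at the full rate.}
Fix $x_0\ge0$ and split the data into $(g_2\one_{x<x_0},r_2)$ and $(g_2\one_{x>x_0},0)$. We have
\[
\|g_2\one_{x<x_0}\|_{\Y_{\sigma^+}}+|r_2|_+\le CMe^{(\sigma^+-\sigma)x_0},\qquad\|g_2\one_{x>x_0}\|_{\Y_{\sigma^-}}\le CMe^{(\sigma^--\sigma)x_0}.
\]
Apply Proposition \ref{P-L2} with the rate $\sigma^+$ to the first part and with the rate $\sigma^-$ to the second. By uniqueness, the two remainders add up to $\tilde f_2$. So \eqref{trace} gives
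\begin{equation}\label{noloss}
|\tilde f_2(x_0)|_*\le CMe^{-\sigma x_0}.
\end{equation}
Now $\tilde f_2\in\Z_0$ solves \eqref{aux} with
\[
G=K^\flat(f_1+\tilde f_2),\qquad\varphi=r_2+\alpha P\tilde f_2(0)_--\B_\alpha\Big(q^\infty+\sum_{\sigma_j<\sigma}a_j\phi_j\Big).
\]
These data lie in $\Y_0\times\H_+$. By \eqref{flat} and \eqref{noloss} they also satisfy $\|\nu^{-1}G\|_{\sigma,w}+|w\varphi|_{L^\infty}\le CM$. Lemma \ref{L-aux} yields $\|\tilde f_2\|_{\sigma,w}\le CM$, and \eqref{main} follows.

If in addition $(g,r)\in\Y_0\times\H_+$, then $f_1\in\Z_0$. In that case $f$ is the unique solution in $\Z_0$, whichever admissible weight is used.

\textbf{Step 3. Uniqueness.}
Let $(f,q^\infty)$ solve \eqref{KL} with zero data and $wf$ bounded. Both $w$ and $\la v\ra^3$ are $0$-admissible, and we choose one splitting in Lemma \ref{L-split} that serves both. The function $f$ solves \eqref{aux} with $G=K^\flat f$ and $\varphi=\alpha Pf(0)_--\B_\alpha q^\infty$. These data are bounded for both weights, so the series in Lemma \ref{L-aux} shows that $\la v\ra^3f$ is bounded.

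By dominated convergence, $f(x)\to0$ in $\H$ as $x\to\infty$. As in Lemma \ref{L-D}, the affine functions $[f,\psi]$, $\psi\in\G$, then vanish. So $f(x)\in\H_0$, and \eqref{green} gives $f\in\Z_0$. By Proposition \ref{P-L2}, $f=0$ and $q^\infty=0$.

\textbf{Step 4. The far field.}
Let $\chi\in\N_e$. By Lemma \ref{L-large} and the integrability of $\la v\ra^3\sqrt m/w$, Fubini's theorem applies and gives $\la\L f,\chi\ra=0$. Hence $[f(0),\chi]=-\int_0^\infty\la g,\chi\ra\,dx$. We pair the boundary condition with $\chi$ in $\H_+$, using $\B_\alpha h=h_+-h_-+\alpha(I-P)h_-$, and get
\[
[q^\infty,\chi]+\alpha\big((I-P)(f(0)+q^\infty)_-,\chi\big)_+=\mathcal J(\chi).
\]
For $\chi=\chi_0$ this says $b_3^\infty=\mathcal J(\chi_0)$. For $\chi=\psi_i$ the first term vanishes. So by \eqref{main}, the even part $q'$ of $q^\infty$ satisfies
\[
\big((I-P)q',\psi_i\big)_+=\alpha^{-1}\mathcal J(\psi_i)+O(M).
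\]
Under the probability measure $\sqrt{2\pi}\,v_3m\,\one_{v_3>0}\,dv$, the variables $v_1$, $v_2$ and $|v|^2/2$ are uncorrelated, with variances $1$, $1$ and $2$. The left sides for $i=1,2,3$ are therefore $(b_1^\infty,b_2^\infty,2c^\infty)/\sqrt{2\pi}$. This proves \eqref{far}.\qed

\subsection{Optimality: Proof of Theorem \ref{T-sharp}}\label{S-sharp}
Sufficiency is part of Theorem \ref{T-lin}. For necessity we assume \eqref{est}, and we denote by $\mathcal Sg$ the solution in $\Z_0$ with data $(g,0)$.

\textbf{Step 1. The rate.}
Suppose that $\sigma\ge\sigma_1$. Take a bounded, compactly supported $\psi(v)$ with $\la\psi,\phi_1\ra=1$. Let $g_L=e^{-\sigma_1x}\one_{x<L}\psi$ and $f_L=\mathcal Sg_L$. The sources $g_L$ are bounded in $\Y_{\sigma_1/2}$, so $|f_L(0)|_*$ is bounded independently of $L$.

By Theorem \ref{T-lin} and Proposition \ref{P-L2}, with a rate slightly above $\sigma_1$,
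\[
e^{\sigma_1x}f_L(x)\to\Phi_L=\sum_{\sigma_j=\sigma_1}a_j\phi_j\qquad(x\to\infty),
\]
both almost everywhere and in $|\cdot|_*$. Since $\frac d{dx}\big(e^{\sigma_1x}[f_L,\phi_1]\big)=\one_{x<L}$, we have $a_1=L+O(1)$.

On the other hand, \eqref{est} gives $\Phi_L=0$ if $\sigma>\sigma_1$, and $|w\Phi_L|\le C$ uniformly in $L$ if $\sigma=\sigma_1$. The $\Phi_L$ span a finite-dimensional space, so in both cases $a_1$ stays bounded. This contradiction shows that $\sigma<\sigma_1$.

\textbf{Step 2. Convexity.}
Fix $\sigma<\sigma_1$, and let $\mathcal W$ be the set of $(\vartheta,\beta)$ for which \eqref{est} holds. Given two such weights $w_0,w_1$, put $w_z=w_0^{1-z}w_1^z$. For bounded compactly supported $g$ and $k$, the function
\[
z\mapsto\iint k\,e^{\sigma x}w_z\,\mathcal S(g/w_z)\,dx\,dv
\]
is entire and bounded on $0\le\operatorname{Re}z\le1$, by Proposition \ref{P-L2}. On the two boundary lines it is at most $C\|k\|_{L^1}\|e^{\sigma x}\nu^{-1}g\|_{L^\infty}$. By the three lines theorem, as in Stein's interpolation argument, the same bound holds inside. Hence $\mathcal W$ is convex.

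The set $\mathcal W$ contains the strip $|\vartheta|<\frac14$ and the two admissible half-lines. If it contained any other point, it would by convexity contain an endpoint of one of these half-lines. It remains to exclude the two endpoints.

\textbf{Step 3. The endpoints.}
Let $p=p(\sigma)$, and let $(\vartheta,\beta)$ be $(\frac14,-p)$ or $(-\frac14,p+4)$. Let $Y$ be the eigenfunction of Lemma \ref{L-p}, and put $\Psi=Y(\hat v)/w$. By Lemma \ref{L-large},
\begin{equation}\label{quasi}
\nu^{-1}w\,(\L-\sigma v_3)\Psi\to0\qquad\text{as }|v|\to\infty .
\end{equation}
Take $\zeta\in C_c^\infty((1,3))$ with $\max|\zeta|=1$, and set
\[
\zeta_\eps(v)=\zeta(\eps\log\la v\ra),\qquad f_\eps=e^{-\sigma x}\zeta(\eps x)\zeta_\eps\Psi,\qquad g_\eps=(v_3\partial_x+\L)f_\eps .
\]
Then $g_\eps\in\Y_\sigma$, $f_\eps=\mathcal Sg_\eps$ and $\|f_\eps\|_{\sigma,w}=\max|Y|$. Moreover
\[
e^{\sigma x}g_\eps=\eps\zeta'(\eps x)v_3\zeta_\eps\Psi+\zeta(\eps x)\Big(\zeta_\eps(\L-\sigma v_3)\Psi+\zeta_\eps K\Psi-K(\zeta_\eps\Psi)\Big).
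\]
We have $|\zeta_\eps(v)-\zeta_\eps(u)|\le C\eps\,(\la v\ra/\la u\ra+\la u\ra/\la v\ra)$. Lemma \ref{L-large}, applied with $Y=1$ and with $p\pm1>0$ in place of $p$, therefore gives
\[
|\zeta_\eps K\Psi-K(\zeta_\eps\Psi)|\le C\eps\,\nu/w .
\]
The support of $\zeta_\eps$ escapes to infinity. With \eqref{quasi} we conclude that $\|\nu^{-1}g_\eps\|_{\sigma,w}\to0$ as $\eps\to0$.

The truncations $g_\eps\one_{|v|<n}$ are bounded and compactly supported, and they converge to $g_\eps$ in $\Y_\sigma$. Their solutions converge to $f_\eps$ in $\Z_\sigma$. So \eqref{est} would give $\max|Y|\le C\|\nu^{-1}g_\eps\|_{\sigma,w}\to0$, which is false.\qed

\subsection{The nonlinear problem: Proof of Theorem \ref{T-nl}}
We first check that
\begin{equation}\label{bil}
|\nu^{-1}w\,\Gamma(h,k)|_{L^\infty}\le C_1|wh|_{L^\infty}|wk|_{L^\infty}.
\end{equation}
Let $\mu=\la v\ra^{-\beta}e^{-(\vartheta+1/4)|v|^2}$, a constant multiple of $\sqrt m/w$. It suffices to bound the gain and loss parts of $Q(\mu,\mu)$ by $C\nu\mu$. For the loss part this follows from $\la v\ra\mu\in L^1$. If $\vartheta>-\frac14$, the gain part is controlled by energy conservation and the inequality $\la v'\ra\la v_*'\ra\ge\la v\ra$, since $\beta\ge0$.

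If $\vartheta=-\frac14$, then $\beta>6$. The hard sphere collision measure is invariant under the exchange of $v'$ and $v_*'$, by the involution used in Lemma \ref{L-large}. So, up to a factor $2$, we may restrict the gain integral to $|v_*'|\ge|v|/\sqrt2$. Carleman's representation bounds it by
\[
C\int_{\R^3}\frac{\la v'\ra^{-\beta}}{|v-v'|}\int_{v+(v'-v)^\perp}\one_{|u|\ge|v|/\sqrt2}\,\la u\ra^{-\beta}\,dS(u)\,dv'\le C\la v\ra^{-1}\la v\ra^{2-\beta}.
\]
This proves \eqref{bil}.

(1) Let $C_0$ be the constant in \eqref{main}, and put $\delta_0=(8C_0^2C_1)^{-1}$. Map $f$ to the solution of \eqref{KL} with data $(g+\Gamma(f,f),r)$. By \eqref{bil}, this map has Lipschitz constant at most $\frac12$ on the ball of radius $2C_0\delta_0$ in $\X_\sigma$. It also preserves the ball of radius $2C_0M$. The claim follows with $C=2C_0$.

(2) We may assume that $\eps<\min(\sigma,\sigma_1)$. We say that $f$ has an expansion of order $s$ if $f-E\in\X_s$ for a sum $E=\sum_{\lambda\in\Sigma,\lambda<s}e^{-\lambda x}P_\lambda$ of the stated form. This holds for $s=\eps$, with $E=0$.

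Suppose that it holds for some $s<\sigma$, and let $s'\in(s,\min(s+\eps,\sigma)]\setminus\Sigma$. Since $f,E\in\X_\eps$, \eqref{bil} gives
\[
\Gamma(f,f)-\Gamma(E,E)=\Gamma(f-E,f)+\Gamma(E,f-E)\in\nu\X_{s'} .
\]
The function $\Gamma(E,E)$ is a finite sum of terms $x^ne^{-\lambda x}\psi$, with $\psi\in\nu L^\infty_w$, $\lambda\in\Sigma$ and $\lambda\ge2\sigma_1$. The terms with $\lambda>s'$ lie in $\nu\X_{s'}$. For the others, Lemma \ref{L-reg}(2) provides particular solutions, whose sum we call $u$.

Then $(f-u,q^\infty)$ solves \eqref{KL} with a source in $\nu\X_{s'}$ and the boundary datum $r-\B_\alpha u(0)\in L^\infty_w$. By Theorem \ref{T-lin}, including its uniqueness statement,
\[
f-u-\sum_{\sigma_j<s'}a_je^{-\sigma_jx}\phi_j\in\X_{s'}
\]
for some numbers $a_j$. So $f$ has an expansion of order $s'$. After finitely many steps we reach the order $\sigma$.\qed

\section{Application to fluid limits}
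In \cite[Section 4]{HJW}, the first order slip conditions are reduced to two instances of \eqref{KL} with $g=0$, for an accommodation coefficient of order one. The velocity slip problem has $r=(2-\alpha)\hat\psi_1$, and the temperature jump problem has $r=(2-\alpha)\hat\psi_3$. Let $\kappa_1=[\psi_1,\hat\psi_1]$ and $\kappa_2=[\psi_3,\hat\psi_3]$ be the viscosity and the heat conductivity.

\begin{corollary}
Let $|\vartheta|<\frac14$ and $\beta\in\R$. In both problems the layer satisfies \eqref{main} for every $\sigma\in(0,2\pi)\setminus\{\sigma_j\}$, and in particular $|wf|\le Ce^{-\sigma_1x}$. The far-field states are $c_u\chi_1$ and $c_\theta\chi_4$, where
\[
\Big|c_u-\sqrt{\frac\pi2}\,\kappa_1\frac{2-\alpha}\alpha\Big|+\Big|c_\theta-\sqrt{\frac\pi8}\,\kappa_2\frac{2-\alpha}\alpha\Big|\le C .
\]
All constants are independent of $\alpha\in(0,1]$.
\end{corollary}

\begin{proof}
Lemma \ref{L-reg}(1) with $\lambda=0$ gives $\hat\psi_i\in L^\infty_w$, so Theorem \ref{T-lin} applies with $M\le C$. Since $\hat\psi_i$ is odd and orthogonal to $\chi_3$, we have $b_3^\infty=\mathcal J(\chi_0)=0$. By uniqueness, $q^\infty$ lies in the symmetry class of $r$, and so it has the stated form. Finally, $\mathcal J(\psi_1)=(2-\alpha)\kappa_1/2$ in the first problem and $\mathcal J(\psi_3)=(2-\alpha)\kappa_2/2$ in the second. We conclude by \eqref{far}.
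\end{proof}

The leading terms are the classical approximations of Maxwell type (see \cite{Sone}). By Theorem \ref{T-modes}, the symmetry class of each of the two layers contains infinitely many modes. We have not determined which coefficients $a_j$ are nonzero for these particular data.

\end{document}
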